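\documentclass[11pt]{llncs}
\usepackage{fullpage,amsmath,amssymb,enumerate}
\newtheorem{new-claim}{Claim}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\pagestyle{plain}
\title{Popular matchings with indifferent posts in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Consider a bipartite graph with $n$ vertices and $m$ edges in which applicants rank posts, each post only wants to be matched, and both sides vote. A matching is \emph{popular} if it loses no election against another matching. For strict rankings, Cseh, Huang, and Kavitha gave an $O(n^2)$ algorithm that finds a popular matching or reports that there is none. We give an $O(m+n)$ algorithm. When the rankings have ties, the problem contains bipartite maximum matching, and we solve it deterministically in $m^{1+o(1)}$ time. Both algorithms return a popular matching of maximum size. We also settle the other two questions left open by these authors. The many-to-one problem is $\mathsf{NP}$-hard already for capacities at most~2, and the problem in which some posts have strict lists is $\mathsf{NP}$-complete already for ties of length~2.
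\end{abstract}

\section{Introduction}
Let $G=(A\cup B,E)$ be a bipartite graph with $n$ vertices, $m$ edges, and no isolated vertex. We call the members of $A$ \emph{applicants} and those of $B$ \emph{posts}. Every vertex has preferences over its neighbors and prefers each of them to being unmatched. For matchings $N$ and $M$, let $\Delta(N,M)$ be the number of vertices that are better off in $N$ minus the number that are better off in~$M$.

\begin{definition}
A matching $M$ is \emph{popular} if $\Delta(N,M)\le 0$ for all matchings~$N$.
\end{definition}

The \emph{popular matching problem} is to find a popular matching or to report that none exists. We study it when the posts are \emph{indifferent}: the list of each post is a single tie, so its vote depends only on whether it is matched. This model is due to Cseh, Huang, and Kavitha~\cite{CHK}. Their main theorem solves it in $O(n^2)$ time for strict applicants' lists, and their algorithm takes $\Theta(n^2)$ time on some graphs with $O(n)$ edges. We make the running time linear in the size of the input, and we remove the strictness hypothesis at the cost of a subpolynomial factor.

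\begin{theorem}\label{thm:strict}
Suppose that the posts are indifferent and the applicants have strict lists. In $O(m+n)$ time we can find a maximum size popular matching or decide that $G$ has no popular matching.
\end{theorem}

\begin{theorem}\label{thm:ties}
If the applicants' lists may contain ties, then the same can be done deterministically in $m^{1+o(1)}$ time. If their preferences are arbitrary partial orders, given by comparison tables of total size $\sigma=\sum_{a\in A}\deg(a)^2$, then the time is $m^{1+o(1)}+O(\sigma)$.
\end{theorem}

When every applicant's list is a single tie, the popular matchings are the maximum matchings. So any speed-up of Theorem~\ref{thm:ties} applies to bipartite matching as well.

Ties in the applicants' lists were the first of three open problems in~\cite{CHK}. Another is the \emph{many-to-one} problem. There a post may take several applicants, up to its capacity, and it casts one vote for the matching that gives it more applicants. The remaining problem concerns instances in which each post has either a strict list or a single tie. These were shown to be $\mathsf{NP}$-hard for ties of length at most~3, and length~2 was left open.

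\begin{theorem}\label{thm:cap}
The many-to-one popular matching problem is $\mathsf{NP}$-hard, even if all capacities are 1 or 2 and each applicant has a strict list of length at most~3.
\end{theorem}

\begin{theorem}\label{thm:two}
The (one-to-one) popular matching problem is $\mathsf{NP}$-complete when each applicant has a strict list and each post has either a strict list or a single tie of length~2.
\end{theorem}

Both thresholds are tight: capacity 1 is covered by Theorem~\ref{thm:strict}, and without ties every stable matching is popular~\cite{Gar}.

Our algorithms give each post a price in $\{0,1,2\}$ and lower the prices until all posts of positive price can be matched to applicants who demand them. Earlier algorithms of this kind compute a new maximum matching after every round of changes. We compute no matching until the prices have settled. The reason this is possible is that a demanded edge may be discarded as soon as it lies in no matching that covers the posts under consideration, \emph{even though prices will change later}. For strict lists it suffices to discard edges by a degree-one rule. For ties we discard all such edges, using a dynamic cut data structure.

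\medskip\noindent{\bf Background.\ \ }
Popularity goes back to G\"ardenfors~\cite{Gar}. When posts do not vote, Abraham et al.~\cite{AIKM} solve the problem in $O(m+n)$ time for strict lists and in $O(m\sqrt n)$ time with ties. When both sides have arbitrary lists with ties, it is $\mathsf{NP}$-complete~\cite{BIM}. The many-to-one models of~\cite{BK,NR} differ from the one above in giving a post one vote per seat.

The closest work after~\cite{CHK} is by Kavitha, Kir\'aly, Matuschke, Schlotter, and Schmidt-Kraepelin~\cite{KKMSS}. For partial order preferences, they find a \emph{popular assignment}, that is, a perfect matching that is popular among perfect matchings, in $O(mn^{5/2})$ time. They also reduce \emph{popularity with penalty $t$} to this problem. Our model is the case $t=2$ (see Section~\ref{sec:prelims}). Polynomial solvability with ties therefore follows from their work, and what is new in Theorem~\ref{thm:ties} is the running time. Our prices are their levels in reverse order, and the idea of moving them monotonically towards a dual certificate is theirs. We prove our bounds for every $t$, which also gives popular assignments in $O(mn)$ time for strict lists and in $(mn)^{1+o(1)}$ time with ties.

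The degree-one rule is familiar from Karp and Sipser~\cite{KS}. Section~\ref{sec:dyn} uses the min-ratio cut data structure of van den Brand et al.~\cite{BCK24}. It adapts their dual form of the interior point method of~\cite{CKL}, which they applied to decremental flows and strongly connected components.

\medskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:prelims} introduces prices. Sections~\ref{sec:strict} and~\ref{sec:ties} give the algorithms for strict lists and for ties. The two hardness proofs are in Section~\ref{sec:hard}, which is followed by some open problems.

\section{Preliminaries}\label{sec:prelims}
Write $M(v)=\bot$ if $v$ is unmatched in $M$. Let $\vote_v(x,y)$ be $1$ if $v$ prefers $x$ to $y$, $-1$ if $v$ prefers $y$ to $x$, and $0$ otherwise. For an integer $t\ge1$, put
\[
\Delta_t(N,M)=\sum_{a\in A}\vote_a(N(a),M(a))+(t-1)(|N|-|M|).
\]
Call $M$ \emph{$t$-popular} if $\Delta_t(N,M)\le0$ for all $N$. This is popularity with penalty $t$ in~\cite{KKMSS}. The votes of indifferent posts add up to $|N|-|M|$, so in our model $\Delta=\Delta_2$. For $t=|A|+2$ the second term dominates, and the $t$-popular matchings are the maximum matchings that are popular among maximum matchings.

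\paragraph{Prices.} A \emph{price vector} is a map $p:B\to\{0,\ldots,t\}$. An applicant $a$ \emph{demands} a neighbor $b$ under $p$ if
\begin{equation}\label{eq:demand}
p(c)-p(b)\ \ge\ \vote_a(c,b)\qquad\text{for every neighbor $c$ of $a$.}
\end{equation}
Let $D_p$ be the graph of demanded edges. Since votes are antisymmetric,
\begin{equation}\label{eq:both}
p(c)-p(b)=\vote_a(c,b)\qquad\text{whenever $a$ demands both $b$ and $c$.}
\end{equation}
Let $B_p$ be the set of posts of positive price, and let $A_p$ be the set of applicants with a neighbor of price less than $t$. We call $p$ a \emph{certificate} of $M$ if $M\subseteq D_p$ and $M$ covers $A_p\cup B_p$. The next lemma is the analogue of the dual characterization in~\cite{KKMSS}.

\begin{lemma}\label{lem:cert}
A matching is $t$-popular if and only if it has a certificate.
\end{lemma}
\begin{proof}
Fix $M$. Let $w(a,b)=t+\vote_a(b,M(a))$ if $a$ is matched in $M$, and $w(a,b)=t$ otherwise. Then $w(N)-w(M)=\Delta_t(N,M)$, so $M$ is $t$-popular exactly when it has maximum weight. By Egerv\'ary's theorem~\cite[Theorem~17.1]{Sch}, this holds if and only if there is an integral $\pi\ge0$ on $A\cup B$ that vanishes on the unmatched vertices and satisfies $\pi(a)+\pi(b)\ge w(a,b)$ on all edges, with equality on~$M$.

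Let $p$ be the restriction of $\pi$ to $B$. Equality on $M$ means that $\pi(a)=t-p(M(a))$ for matched $a$. So the sign and vanishing conditions say that $p$ is a price vector and $M$ covers $B_p$. The inequalities at a matched applicant $a$ say that $a$ demands $M(a)$. Those at an unmatched applicant say that all her neighbors have price~$t$. \qed
\end{proof}

\begin{lemma}\label{lem:compare}
Let $q$ be a certificate of $M$, let $p\ge q$ be a price vector, and let $R=\{b: q(b)<p(b)\}$.
\begin{enumerate}[(i)]
\item If $(a,b)\in M$ and $b\notin R$, then $(a,b)\in D_p$.
\item If $(a,b)\in D_p$ and $b\in R$, then $M$ matches $a$ to a post in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), every neighbor $c$ of $a$ has $p(c)-p(b)\ge q(c)-q(b)\ge\vote_a(c,b)$. In (ii), we have $q(b)<t$, so $a$ is matched in $M$, say to $c$. Adding $q(b)-q(c)\ge\vote_a(b,c)$ to $p(c)-p(b)\ge\vote_a(c,b)$ gives $p(c)-q(c)\ge p(b)-q(b)>0$. \qed
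\end{proof}

Call $p$ \emph{final} if $p\ge q$ for every certificate $q$ of every matching, and $D_p$ has a matching that covers~$B_p$. Our task reduces to finding such a vector.

\begin{lemma}\label{lem:final}
Given a final $p$ and the graph $D_p$, we can find a maximum size $t$-popular matching, or decide that no $t$-popular matching exists, with three maximum matching computations in subgraphs of $D_p$ and $O(m)$ further time.
\end{lemma}
\begin{proof}
Let $N\subseteq D_p$ cover $B_p$. Take any $t$-popular $M$, a certificate $q$ of $M$, and $R$ as in Lemma~\ref{lem:compare}. Since $R\subseteq B_p$, the matching $N$ assigns $|R|$ applicants to $R$. By part~(ii), $M$ assigns the same applicants to $R$. Hence the edges of $N$ at $R$ and the edges of $M$ at $B\setminus R$ form a matching $M'$ that covers the same vertices as $M$. Part~(i) gives $M'\subseteq D_p$. Moreover $A_p\subseteq A_q$ and $B_p\subseteq R\cup B_q$. Thus $p$ is a certificate of $M'$, and $|M'|=|M|$.

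Compute maximum matchings $N_1$, $N_2$, $N_3$ in $D_p[A_p\cup B]$, $D_p[A\cup B_p]$, and $D_p$, respectively. If $N_1$ does not cover $A_p$, then no $t$-popular matching exists, by the previous paragraph. Otherwise $N_1\cup N_2$ contains a matching that covers $A_p\cup B_p$, and one is found in linear time by scanning the paths and cycles of $N_1\cup N_2$~\cite{MD}. Augment it along all augmenting paths in its symmetric difference with $N_3$. The result is a maximum matching of $D_p$ with certificate $p$. It is $t$-popular, and it is at least as large as every $M'$ above. \qed
\end{proof}

\paragraph{The invariant.} Both algorithms maintain a price vector $p$, a set $P\subseteq B_p$, and a graph $H$ whose edges join applicants to posts in $P$. This state is \emph{safe} if, for every matching $M$ and every certificate $q$ of $M$,
\[
q\le p,\qquad\text{and}\qquad (M(b),b)\in H\ \text{ for all $b\in P$ with $q(b)=p(b)$.}
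\]
The state with $p\equiv t$ and $P=\emptyset$ is safe.

\begin{lemma}\label{lem:safe}
The following operations preserve safety:
\begin{enumerate}[(i)]
\item adding a post of $B_p\setminus P$ to $P$, together with all its edges in $D_p$;
\item deleting from $H$ an edge that is not in $D_p$;
\item removing from $P$ a post $b$ that has no edge in $H\cap D_p$, and decreasing $p(b)$ by~1.
\end{enumerate}
\end{lemma}
\begin{proof}
If $q(b)=p(b)>0$, then $b$ is matched in $M$, and $(M(b),b)\in D_p$ by Lemma~\ref{lem:compare}(i). This proves (i) and (ii). In (iii) it shows that $q(b)\ne p(b)$, so $q(b)\le p(b)-1$. \qed
\end{proof}

\paragraph{Testing demands.} Suppose that preferences are lists, possibly with ties. For each applicant $a$ and $j\le t$, let $\rho_j(a)$ be the smallest rank that $a$ gives to a neighbor of price at most $j$, or $\infty$ if there is no such neighbor. By~\eqref{eq:demand}, $a$ demands a neighbor of price $j$ and rank $k$ if and only if
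\[
\rho_{j-2}(a)=\infty,\qquad k<\rho_{j-1}(a),\qquad k\le\rho_j(a).
\]
When $p(b)$ drops from $j+1$ to $j$, only the values $\rho_j(a)$ at neighbors $a$ of $b$ can change. So after $O(tm)$ initialization, a decrease of $p(b)$ costs $O(\deg(b))$ time and a demand test costs $O(1)$ time.

\section{Finding popular matchings when lists are strict}\label{sec:strict}
In this section the applicants' lists are strict. By~\eqref{eq:both}, the prices of two posts demanded by one applicant differ by exactly~1. Hence \emph{every applicant has degree at most 2 in $D_p$}. Our algorithm keeps $P=B_p$ and $H\subseteq D_p$.

\begin{enumerate}[(I)]
\item Set $p\equiv t$, $P=B$, and $H=D_p$.
\item As long as one of the following rules applies to some $b\in P$, apply it.
\begin{description}
\item[Rule 1.] If $(a,b)$ is the only edge of $b$ in $H$ and $a$ has a second edge in $H$, then delete that second edge.
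\item[Rule 2.] If $b$ has no edge in $H$, then decrease $p(b)$ by 1 and delete from $H$ the edges that are no longer in $D_p$. If now $p(b)=0$, remove $b$ from $P$. Otherwise add to $H$ all edges of $D_p$ at~$b$.
\end{description}
\item Apply Lemma~\ref{lem:final} to $p$.
\end{enumerate}

We prove the following theorem, whose case $t=2$ is Theorem~\ref{thm:strict}.

\begin{theorem}\label{thm:strict-t}
For strict lists, this algorithm finds a maximum size $t$-popular matching, or decides that there is none, in $O(tm)$ time.
\end{theorem}

\subsubsection{An example.} Let $t=2$, and let $a_1$ and $a_2$ have the lists $b_1\succ b_2$ and $b_1\succ b_3$. Rule~2 lowers $b_2$ and $b_3$ to price 1, after which all four edges are in $H$. Rule~1 at $b_2$ deletes $(a_1,b_1)$, and then Rule~1 at $b_1$ deletes $(a_2,b_3)$. Now $b_3$ drops to price 0, so $a_2$ stops demanding $b_1$. Thus $b_1$ drops to 1, and then $b_2$ drops to 0. The prices $(1,0,0)$ certify both matchings of size 2 that use~$b_1$.

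\subsection{Proof of Theorem~\ref{thm:strict-t}}
\begin{lemma}
The state is safe throughout, and $p$ is final at the end of phase~(II).
\end{lemma}
\begin{proof}
Phase~(I) and Rule~2 consist of operations from Lemma~\ref{lem:safe}. Suppose that Rule~1, applied to $b$ and its only edge $(a,b)$, destroys safety by deleting $(a,c)$. Then some $M$ with certificate $q$ has $M(a)=c$ and $q(c)=p(c)$. As $(a,b)\in D_p$, Lemma~\ref{lem:compare}(ii) gives $q(b)=p(b)$. By safety before the deletion, $(M(b),b)\in H$, so $M(b)=a$. This contradicts $M(a)=c$.

When no rule applies, every post of $P$ has an edge in $H$. A post of degree 1 is the only neighbor of its applicant, so we match these pairs. The other posts have degree at least 2, and their neighbors are unused applicants of degree at most 2. Any $k$ of these posts therefore have at least $k$ neighbors. By Hall's theorem, $H\subseteq D_p$ has a matching that covers $P=B_p$. Together with safety, this shows that $p$ is final. \qed
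\end{proof}

It remains to bound the time. Rule~2 is applied to a post $b$ at most $t$ times. Each application takes $O(\deg(b))$ time, because only the demands of neighbors of $b$ can change, and each of them has at most two edges in $H$. Thus $O(tm)$ edges ever enter $H$, which also bounds the number of applications of Rule~1.

To find applicable rules we keep a work list, initially $B$. We add $b$ to it after applying Rule~2 to $b$. When an edge $(a,c)$ enters or leaves $H$, we add $c$ and the at most two neighbors of $a$ in $H$. A rule can become applicable only at these posts, so phase~(II) takes $O(tm)$ time.

In phase~(III) the applicants have degree at most 2, so we can regard them as edges or loops of a multigraph on the posts. In each component, take a spanning tree and one more edge if there is one. The chosen edges can be assigned to distinct endpoints by a graph search. This matches all applicants or all posts of the component, so it gives a maximum matching in linear time. Theorem~\ref{thm:strict-t} follows. \qed

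\section{Finding popular matchings when lists have ties}\label{sec:ties}
With ties, an applicant can demand many posts, and Rule~1 is too weak. Call a matching of $H$ \emph{$P$-complete} if it covers $P$. Call $H$ \emph{reduced} if it has a $P$-complete matching and each of its edges lies in one. To \emph{reduce} $H$ is to delete the edges that lie in no $P$-complete matching. We use three operations on a reduced graph.
\begin{itemize}
\item $\mathsf{Insert}(b,S)$, for $b\notin P$ and $S\subseteq A$: add $b$ to $P$, join it to $S$ and to a new \emph{dummy} applicant, and reduce.
\item $\mathsf{Delete}(e)$, for an edge whose post has degree at least 2: delete $e$ and reduce.
\item $\mathsf{Remove}(b)$, for a post of degree 1: delete $b$ and its edge.
\end{itemize}
Each operation leaves a reduced graph. After $\mathsf{Insert}$, the dummy extends an old $P$-complete matching. In $\mathsf{Delete}$, another edge at the same post lies in a $P$-complete matching, which avoids $e$. In $\mathsf{Remove}$, the deleted edge lies in every $P$-complete matching, so its applicant has no other edge.

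\begin{theorem}\label{thm:dyn}
Starting from $P=\emptyset$, any sequence of these operations can be carried out online and deterministically in total time $K^{1+o(1)}$, with $H$ maintained explicitly. Here $K$ is a given upper bound on $|A|+\sum(|S|+3)$, where the sum is over all insertions.
\end{theorem}

We prove this in Section~\ref{sec:dyn}. Call an edge of $H$ \emph{stale} if it is not in $D_p$ for the current $p$. In particular, dummy edges are stale. The algorithm is as follows.

\begin{enumerate}[(I)]
\item Set $p\equiv t$ and $P=\emptyset$.
\item While there is a post $b\in B_p\setminus P$, perform the following \emph{round}.
\begin{enumerate}[1.]
\item Call $\mathsf{Insert}(b,S)$, where $S$ is the set of applicants who demand $b$.
\item While $H$ has a stale edge $(a,c)$: if $c$ has degree at least 2 in $H$, call $\mathsf{Delete}((a,c))$. Otherwise call $\mathsf{Remove}(c)$ and decrease $p(c)$ by~1.
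\end{enumerate}
\item Apply Lemma~\ref{lem:final} to $p$.
\end{enumerate}

Theorem~\ref{thm:ties} is the case $t=2$ of the next theorem.

\begin{theorem}\label{thm:ties-t}
This algorithm finds a maximum size $t$-popular matching or decides that there is none. It takes $(tm)^{1+o(1)}$ time for lists with ties, and $(tm)^{1+o(1)}+O(t\sigma)$ time for partial orders.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:ties-t}}
\begin{lemma}
The state is safe throughout, and $p$ is final at the end of phase~(II).
\end{lemma}
\begin{proof}
Adding a dummy edge does not affect safety. By Lemma~\ref{lem:safe}, we need only show that reducing $H$ preserves it. Let $p_0$ be the price vector at the start of the current round, when there were no stale edges. During the round, every non-dummy edge of $H$ belongs to $D_{p_0}$, and every post in $P$ has its price from~$p_0$.

Let $q$ be a certificate of $M$, so that $q\le p\le p_0$, and put $R=\{b:q(b)<p_0(b)\}$. Just before the reduction, $H$ has a $P$-complete matching $N$. By safety it also contains the edges of $M$ at $P\setminus R$. Apply Lemma~\ref{lem:compare}(ii) to $p_0$: an applicant matched by $N$ to $P\cap R$ is either a dummy or is matched by $M$ to $R$. Hence the edges of $N$ at $P\cap R$ and the edges of $M$ at $P\setminus R$ together form a $P$-complete matching of $H$. The reduction therefore keeps the edges of $M$ at $P\setminus R$, as safety requires.

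At the end, $P=B_p$, no edge is stale, and $H$ has a $P$-complete matching. So $p$ is final. \qed
\end{proof}

The price of a post drops between any two of its insertions, so each post is inserted at most $t$ times. Theorem~\ref{thm:dyn} thus applies with $K=O(tm)$.

We must also keep track of the stale edges. A stale edge stays stale while it is in $H$, since the price of its post is fixed and other prices only fall. When $p(c)$ drops, new stale edges can appear only at neighbors $a$ of $c$. For lists with ties, \eqref{eq:both} shows that the non-stale edges of $a$ form at most two groups, each with a common price and rank. One demand test per group suffices, so this work and the computation of the sets $S$ take $O(tm)$ time in all. For partial orders, we compare $c$ with all neighbors of $a$ whenever $c$ is inserted or its price drops. This takes $O(t\sigma)$ time in all.

Finally, phase~(III) takes $m^{1+o(1)}$ time by the deterministic maximum flow algorithm of~\cite{BCK23}, plus $O(\sigma)$ time to compute $D_p$ for partial orders. \qed

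\subsection{Proof of Theorem~\ref{thm:dyn}}\label{sec:dyn}
For a vertex set $X$, write $g(X)=\sum_{v\in X}g(v)$, and let $w(\partial X)$ be the weight of the edges with exactly one end in $X$. We use the following result, which is also restated in~\cite[Theorem~8]{Li}.

\begin{theorem}[{from \cite[Definition 5.2 and Theorem 5.4]{BCK24}}]\label{thm:cut}
Consider a connected undirected graph of size $O(K)$ with edge weights $w_e\in[1/U,U]$, where $U=K^{O(1)}$. Let $g$ and $y$ be vectors on its vertices, where the entries of $g$ lie in $[-U,U]$ and sum to 0, and let $\varepsilon>0$. For some $\kappa=K^{o(1)}$, there is a deterministic data structure with the following properties.
\begin{itemize}
\item It supports inserting or deleting a weighted edge, transferring an amount between two entries of $g$, and reading an entry of $y$.
\item After each update it outputs numbers $\gamma$ and $u$ such that an implicitly stored set $C$ satisfies
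\[
\gamma=g(C),\qquad w(\partial C)\le u,\qquad \frac{\gamma}{u}\le\frac1\kappa\,\min_X\frac{g(X)}{w(\partial X)},
\]
where $X$ ranges over the nonempty proper vertex sets.
\item A \emph{toggle} with parameter $0<\eta\le1/u$ adds $\eta$ to $y$ on $C$. It reports a set of edges that includes every $e=(a,b)$ for which $w_e\cdot(y(a)-y(b))$ has changed by at least $\varepsilon$ since $e$ was last inserted or reported. The first $j$ toggles report at most $K^{o(1)}j/\varepsilon$ edges in total.
\end{itemize}
The amortized time is $K^{o(1)}$ per operation and per reported edge.
\end{theorem}

We may assume $K\ge10$ and $\kappa\ge1$. Put $L=K^2$ and $\varepsilon=1/(20\kappa)$.

\paragraph{The extended graph.} Let $A'$ be the set of real and dummy applicants created so far. We extend $H$ to a graph $J$ by a \emph{root} $r$ and some \emph{root edges} $(a,r)$, subject to the following condition.
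\begin{itemize}
\item[$(*)$] An applicant lacks a root edge only if every $P$-complete matching of $H$ covers her.
\end{itemize}
An \emph{assignment} is a set of edges of $J$ with exactly one edge at each vertex of $A'\cup P$. By $(*)$, the assignments correspond bijectively to the $P$-complete matchings. Call an edge of $J$ \emph{useless} if it lies in no assignment. Deleting a useless edge preserves $(*)$ and the set of assignments. We reduce $H$ by deleting all useless edges of~$J$.

Every vertex $v$ has a height $z(v)$. The \emph{slack} of an edge $e=(a,b)$, where $b\in P\cup\{r\}$, is $s_e=z(a)-z(b)$. Let $\mu$ be the vector equal to $1$ on $A'$, to $-1$ on $P$, and to $|P|-|A'|$ at $r$. Let $\one_v$ be the unit vector at $v$. Every assignment $N$ satisfies
\begin{equation}\label{eq:gap}
\mu=\sum_{(a,b)\in N}(\one_a-\one_b),\qquad\text{and hence}\qquad \Gamma:=\langle\mu,z\rangle=\sum_{e\in N}s_e.
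\end{equation}
Initially $z(r)=0$, and each applicant has height 1 and a root edge. The operations act on $J$ as follows.
\begin{itemize}
\item $\mathsf{Insert}(b,S)$, with new dummy $d$, sets $z(b)=z(r)-1$ and $z(d)=z(r)+1$. It adds $(d,r)$, $(d,b)$, and $(a,b)$ for each $a\in S$ that has a root edge. By $(*)$, the other members of $S$ are needed to cover the old posts, so their edges to $b$ can be discarded at once. The value $\Gamma$ grows by~2.
\item $\mathsf{Delete}(e)$ deletes $e$ and leaves $\Gamma$ unchanged.
\item $\mathsf{Remove}(b)$ deletes $b$ and its edge $(a,b)$. As $J$ had no useless edge, $a$ is now isolated. We set $z(a)=z(r)+1$ and add $(a,r)$. The value $\Gamma$ changes by $1-s_{(a,b)}$.
\end{itemize}
All three operations preserve $(*)$. In total, at most $K$ edges and $K+1$ vertices are created.

\paragraph{Deleting the useless edges.} We run the structure of Theorem~\ref{thm:cut} on $J$, allocating its $K+1$ vertices in advance. To keep the graph connected, we join an extra vertex to all of them by permanent \emph{light} edges of equal weight and total weight $1/L$. These edges are not part of $J$. The height $z(v)$ is $y(v)$ plus an offset, which we change only while $v$ has no edge in~$J$.

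Let $\omega(s)=1/s+1/s^2$. To \emph{refresh} an edge $e$ of $J$, we read $s_e$ and delete $e$ if $s_e>L$. Otherwise we record $\hat s_e=s_e$ and reinsert $e$ with weight $w_e=\omega(\hat s_e)$. We keep
\[
g=\mu-\sum_{e=(a,b)\in J}w_e(\one_a-\one_b),
\]
which needs $O(1)$ transfers per change. After initialization and after each operation, we refresh the new edges and then run this loop:
\begin{quote}
While $\gamma/u\le-1/(2\kappa)$: toggle with $\eta=\varepsilon/u$, and refresh the reported edges of $J$.
\end{quote}
We state two claims, use them to finish the proof, and then prove them.

\begin{new-claim}\label{cl:steps}
All slacks stay in $[1/L,4L]$, every edge deleted by a refresh is useless, and there are $O(\kappa^2K\log K)$ toggles in total.
\end{new-claim}

\begin{new-claim}\label{cl:stop}
When the loop stops, $J$ has no useless edge.
\end{new-claim}

By the claims, the loop deletes exactly the useless edges, and the weights and $g$ stay within polynomial bounds. There are $K^{1+o(1)}$ toggles, and hence $K^{1+o(1)}$ refreshes and updates. The total time is therefore $K^{1+o(1)}$. Logarithmic precision suffices: all weights and step lengths lie between $K^{-O(1)}$ and $K^{O(1)}$, so rounding them to multiples of a small enough $K^{-O(1)}$ affects only the constants below. \qed

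\paragraph{Proof of Claim~\ref{cl:steps}.} Let $\psi(s)=1/s+\ln(4L/s)$, so that $\psi'=-\omega$ and $\psi(s)\ge1/s$ on $(0,4L]$. Define
\[
\Phi=\Gamma+\sum_{e\in J}\psi(s_e).
\]
We argue by induction over the run. Before a toggle, each edge of $J$ has $\hat s_e\le L$ and $|s_e-\hat s_e|\le\varepsilon/w_e\le\varepsilon\hat s_e$. The toggle changes only the slacks of edges that cross $C$. Such an edge has $w_e\le u$, so its slack moves by $\eta\le\varepsilon/w_e\le\varepsilon\hat s_e$. As the heights on $C$ are raised continuously by $\eta$, each slack therefore stays in $[(1-2\varepsilon)\hat s_e,(1+2\varepsilon)\hat s_e]\subseteq(0,2L]$. Since $\varepsilon\le1/20$, we have $|\omega(s_e)-w_e|\le5\varepsilon w_e$ on this interval. Integrating the derivative of $\Phi$ shows that the toggle changes $\Phi$ by at most
\[
\eta\,g(C)+5\varepsilon\eta\,w(\partial C)\ \le\ -\frac{\varepsilon}{2\kappa}+5\varepsilon^2\ =\ -\frac1{80\kappa^2}.
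\]

A new edge has slack 1, slack 2, or the slack of a root edge plus 1. This lies in $[1,4L]$, so the edge adds at most $1+\ln(4L)$ to $\sum\psi(s_e)$. Initialization and the operations raise $\Gamma$ by at most 1 per new edge. Deleting an edge does not raise $\Phi$. Hence all increases of $\Phi$, including its initial value, total at most $K(2+\ln(4L))\le L$.

Slacks are positive, so $\Gamma\ge0$ by~\eqref{eq:gap}, and thus $0\le\Phi\le L$ at all times. This bounds the number of toggles. It also gives $1/s_e\le L$ and $\Gamma\le L$. By~\eqref{eq:gap}, an edge of slack greater than $L$ lies in no assignment. \qed

\paragraph{Proof of Claim~\ref{cl:stop}.} Suppose that $e=(a,b)$ is useless, and fix an assignment $N$. Direct every edge of $J$ towards its applicant, and add the reverse arcs of the edges in $N$. Let $X$ be the set of vertices reachable from $a$. A simple path from $a$ to $b$ would close an $N$-alternating cycle with $e$, and switching along it would give an assignment containing $e$. So $b\notin X$.

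No edge of $N$ crosses $X$, so $\mu(X)=0$ by~\eqref{eq:gap}. Every edge of $J$ that crosses $X$ has its applicant in $X$. Hence $g(X)=-W$, where $W$ is the total weight of these edges. We have $W\ge w_e\ge1/L$, so the light edges at most double the weight of the cut. Thus $g(X)/w(\partial X)\le-1/2$. It follows that $\gamma/u\le-1/(2\kappa)$, and the loop does not stop. \qed

\section{Our $\mathsf{NP}$-hardness results}\label{sec:hard}
\subsection{Posts of capacity two: proof of Theorem~\ref{thm:cap}}
We reduce from \textsc{monotone 3-sat}, in which the three literals of each clause are all positive or all negative~\cite{GJ}. Put $\tau(C)=T$ for a positive clause $C$ and $\tau(C)=F$ for a negative one.

\paragraph{Constructing the instance.} There are two posts named $T$ and $F$, and the following gadgets.
\begin{itemize}
\item A variable $v$ has posts $y_v,z_v$ and two applicants, with lists $y_v\succ z_v\succ T$ and $y_v\succ z_v\succ F$.
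\item A \emph{constant} $v\in\{T,F\}$ has posts $y_v,z_v$ and two applicants, both with the list $y_v\succ z_v\succ v$.
\item A clause $C$ has posts $y_C,z_C,w_C$. For each of its three variables $v$, it has an applicant with the list $y_C\succ z_C\succ z_v$. It has two further applicants, with lists $y_C\succ w_C$ and $y_{\tau(C)}\succ w_C$.
\end{itemize}
The posts $z_C$ and $w_C$ have capacity 2, and all other posts have capacity 1.

Call a matching \emph{regular} if the applicants of each variable or constant $v$ fill $y_v$ and $z_v$, the first three applicants of each clause $C$ fill $y_C$ and $z_C$, and the last two fill $w_C$. In such a matching, the \emph{value} of $v$ is the third choice of the applicant at $y_v$. Clause $C$ \emph{selects} $v$ if $z_v$ is the third choice of the applicant at $y_C$. The values of the variables and the selections can be chosen freely, so the next two claims prove the theorem.

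\begin{new-claim}
Every popular matching is regular.
\end{new-claim}
\begin{proof}
Let $M$ be popular, and split each post into tied seats of capacity 1. Then $M$ is 2-popular on the seats. Otherwise, switching along a single alternating path or cycle would give $\Delta_2>0$. Such a switch vacates at most one seat and fills at most one, so it would also win the many-to-one election. Let $p$ be a certificate on the seats, given by Lemma~\ref{lem:cert}.

Free seats have price 0, and a seat that a matched applicant prefers to her own costs more than her own. An applicant adjacent to a seat of price 0 is matched, at price at most 1. Only $y$-posts are first choices, so all other seats have price at most 1. Consequently, a seat held as a third choice has price 0. In particular, $p(T)=p(F)=0$.

Let $v$ be a variable or constant. An occupant of $y_v$ is adjacent to $T$, to $F$, or to a free seat of some $w_C$. So $p(y_v)\le1$. Both applicants of $v$ are matched. If one of them held her third choice, then $p(z_v)=1$. The occupant of $z_v$ would then be the other applicant of $v$, which forces $p(y_v)=2$. Hence the two fill $y_v$ and $z_v$, and $p(z_v)=0$.

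It follows that the first three applicants of $C$ are matched at price at most 1. Their third choices are taken, so they fill $y_C$ and $z_C$, and $p(y_C)\le1$. The last two applicants of $C$ have first choices of price at most 1, so they are matched too. They must fill~$w_C$. \qed
\end{proof}

\begin{new-claim}
A regular matching $M$ is popular if and only if every clause $C$ selects a variable of value $\tau(C)$.
\end{new-claim}
\begin{proof}
Suppose that $C$ selects a variable $v$ of value $X\ne\tau(C)$. Move one applicant along each arc of the paths
\[
w_C\to y_C\to z_v\to y_v\to X\qquad\text{and}\qquad w_C\to y_{\tau(C)}\to\tau(C).
\]
Three applicants gain and three lose. The posts $T$ and $F$ gain, while only $w_C$ loses. So $M$ is not popular.

Conversely, suppose that the condition holds, and let $N$ be any matching. For each applicant $a$ with $N(a)\ne M(a)$, draw an arc from $M(a)$ to $N(a)$. Its weight is $-2$ if $N(a)=\bot$, and $\vote_a(N(a),M(a))$ otherwise. Call a post \emph{emptied} if it has two applicants in $M$ and none in $N$. The vote of a post $b$ is $|N(b)|-|M(b)|$, plus 1 if $b$ is emptied. Hence $\Delta(N,M)$ is the total weight of the arcs plus the number of emptied posts.

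Let $p$ be 1 on the $y$-posts and 0 on all other posts and on $\bot$. An arc from $b$ to $b'$ has weight at most $p(b')-p(b)$. Equality holds only if the applicant moves to her first choice, or from her first choice to another post. Call these arcs \emph{tight}. Decompose the arcs into cycles and paths, where a post with net loss $k$ starts $k$ paths. The paths end in $\{T,F,\bot\}$, with at most one ending at each of $T$ and $F$. Every cycle and path has weight at most 0, and weight 0 requires all its arcs to be tight.

From $z_C$ or $w_C$, tight arcs reach only the post $\tau(C)$ and the gadgets of $C$, of the selected variable, and of the constant $\tau(C)$. So at most one of the two paths from an emptied post has weight 0, and the other has weight at most $-1$. Therefore $\Delta(N,M)\le0$. \qed
\end{proof}

\subsection{Ties of length two: proof of Theorem~\ref{thm:two}}
Membership in $\mathsf{NP}$ is shown in~\cite{BIM}. We use the standard dual description of popularity for two-sided preferences~\cite{KMN,Kav}. A matching $M$ is popular if and only if it has a \emph{witness}. This is a real vector $\alpha\ge-1$ on $A\cup B$ that vanishes on the unmatched vertices and satisfies
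\begin{equation}\label{eq:wit}
\alpha_a+\alpha_b\ \ge\ \vote_a(b,M(a))+\vote_b(a,M(b))\qquad\text{for all }(a,b)\in E,
\end{equation}
with equality on $M$. It follows as in Lemma~\ref{lem:cert}, taking as the weight of $(a,b)$ the right side of~\eqref{eq:wit} plus the number of ends of $(a,b)$ that are matched in~$M$.

\paragraph{Constructing the instance.} We reduce from \textsc{3-sat}. A variable with literals $\ell,\bar\ell$ has applicants $x_\ell,x_{\bar\ell}$ and posts $c,y_\ell,y_{\bar\ell}$. The list of $c$ is the tie $(x_\ell,x_{\bar\ell})$. For both literals $\ell$, the lists are
\[
x_\ell:\ c\succ\cdots\succ y_{\bar\ell},\qquad\qquad y_\ell:\ x_{\bar\ell}\succ\cdots,
\]
where the dots stand for the neighbors in clause gadgets, in any strict order. This is the clause gadget of~\cite{CHK} with two branches instead of three. A clause $\ell_1\vee\ell_2\vee\ell_3$ has its own applicants $g,g',u,o$ and posts $h,h',v$, with the lists
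\[
\begin{array}{llll}
g:\ h\succ v\succ h',\quad& g':\ h'\succ h\succ y_{\ell_3},\quad& u:\ v\succ y_{\ell_2},\quad& o:\ h',\\[2pt]
h:\ g'\succ x_{\ell_1}\succ g,\quad& h':\ g\succ g'\succ o,& v:\ \text{the tie }(g,u).
\end{array}
\]
The five edges $(x_{\ell_1},h)$, $(g,v)$, $(u,y_{\ell_2})$, $(g',y_{\ell_3})$, and $(o,h')$ of each clause are called \emph{links}.

Here we call a matching \emph{regular} if it uses no link and covers every vertex other than the $y$-posts and the applicants $o$. Such a matching puts every gadget in one of two states. In a variable gadget, one literal $\ell$ has $x_\ell$ matched to $c$ and $x_{\bar\ell}$ matched to $y_\ell$, and we declare this literal true. A clause gadget contains $(u,v)$ together with either $(g,h),(g',h')$ or $(g,h'),(g',h)$. We write $\theta=1$ in the first case and $\theta=-1$ in the second.

\begin{new-claim}\label{cl:reg}
Every popular matching is regular.
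\end{new-claim}
\begin{proof}
Let $M$ be popular, and let $N_1,N_2$ be regular matchings that differ in the state of every gadget. For a vertex $i$, put $f_i(j)=\vote_i(j,N_1(i))+\vote_i(j,N_2(i))$. Then
\[
\sum_i f_i(M(i))=\Delta(M,N_1)+\Delta(M,N_2)\ge0.
\]
Define $\lambda$ as follows, noting that its entries sum to 0:
\[
\begin{array}{c|ccccccc}
i&\ x\ &\ y\ &\ c,o\ &\ h,h'\ &\ g,g'\ &\ v\ &\ u\ \\\hline
\lambda_i&1&-1&0&1/4&-1/4&1/2&-1/2
\end{array}
\]
The sum $f_a(b)+f_b(a)$ is 1 on the edges $(x,c)$ and 0 on all other non-links. In both cases it equals $\lambda_a+\lambda_b$. On the five links, in the order listed, it is $0,0,-2,-2,0$. These values are strictly below the corresponding values $\frac54,\frac14,-\frac32,-\frac54,\frac14$ of $\lambda_a+\lambda_b$. Finally, $f_i(\bot)=\lambda_i$ if $i$ is a $y$-post or an applicant $o$, and $f_i(\bot)=-2<\lambda_i$ otherwise.

Summing over the edges of $M$ and its unmatched vertices gives $\sum_if_i(M(i))\le0$, with equality only if $M$ is regular. \qed
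\end{proof}

\paragraph{Witnesses of a regular matching.} Write $[\ell]=1$ if $\ell$ is true and $[\ell]=0$ otherwise. Consider a variable gadget with true literal $\ell$. The edge $(x_\ell,y_{\bar\ell})$ requires $\alpha_c=-\alpha_{x_\ell}\le0$. The edge $(x_{\bar\ell},c)$ requires $\alpha_{x_{\bar\ell}}+\alpha_c\ge1$, while $\alpha_{x_{\bar\ell}}=-\alpha_{y_\ell}\le1$. So the constraints inside the gadget have the unique solution
\[
\alpha_c=\alpha_{x_\ell}=\alpha_{y_{\bar\ell}}=0,\qquad\alpha_{x_{\bar\ell}}=1,\qquad\alpha_{y_\ell}=-1.
\]
It follows that for every literal $\ell$, true or false, the $\alpha$-value of a vertex minus its vote on a link is $[\ell]$ at $x_\ell$ and $[\ell]-1$ at~$y_\ell$.

In a clause gadget, the votes on each edge of the 4-cycle sum to 0. So the constraints other than those of the links say that $\alpha_o=0$, $\alpha_h=\alpha_{h'}=-\alpha_g=-\alpha_{g'}=\beta$, and $\alpha_v=-\alpha_u=\xi$, for some $\beta,\xi\in[-1,1]$. The vote of $h$ for $x_{\ell_1}$ is $\theta$, and the vote of $g$ for $v$ is $-\theta$. Thus~\eqref{eq:wit} on the five links reads
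\[
-[\ell_1]\ \le\ \beta-\theta\ \le\ \xi\ \le\ [\ell_2],\qquad\qquad 0\ \le\ \beta\ \le\ [\ell_3].
\]
If all three literals are false, these inequalities force $\theta=\beta=0$, which is impossible. By Claim~\ref{cl:reg}, every popular matching therefore gives a satisfying assignment.

Conversely, given a satisfying assignment, set the variable gadgets accordingly and choose a true literal in each clause. Take $(\theta,\beta,\xi)$ to be $(1,0,0)$, $(-1,0,1)$, or $(1,1,0)$ according as this literal is $\ell_1$, $\ell_2$, or $\ell_3$. All the inequalities hold, so the resulting regular matching has a witness and is popular. This proves Theorem~\ref{thm:two}. \qed

\subsubsection{Conclusions and open problems.}
With indifferent posts, the popular matching problem can be solved in linear time for strict lists and in almost-linear time for lists with ties. It becomes $\mathsf{NP}$-hard once posts may have capacity 2, or once strict posts are mixed with ties of length 2. Our algorithm for ties relies on Theorem~\ref{thm:cut}, and we do not know an elementary algorithm that runs in $O(m\sqrt n)$ time. We also do not know whether the factor $t$ in Theorems~\ref{thm:strict-t} and~\ref{thm:ties-t} can be removed, which would give popular assignments in almost-linear time.

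\begin{thebibliography}{99}
\bibitem{AIKM} D.J. Abraham, R.W. Irving, T. Kavitha, and K. Mehlhorn. Popular matchings. \emph{SIAM J. Comput.} 37(4):1030--1045, 2007.
\bibitem{BIM} P. Bir\'o, R.W. Irving, and D.F. Manlove. Popular matchings in the marriage and roommates problems. In \emph{CIAC}, pages 97--108, 2010.
\bibitem{BCK24} J. van den Brand, L. Chen, R. Kyng, Y.P. Liu, S. Meierhans, M. Probst Gutenberg, and S. Sachdeva. Almost-linear time algorithms for decremental graphs: min-cost flow and more via duality. In \emph{FOCS}, 2024. Full version: arXiv:2407.10830.
\bibitem{BCK23} J. van den Brand, L. Chen, R. Kyng, Y.P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, and A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. In \emph{FOCS}, 2023. arXiv:2309.16629.
\bibitem{BK} F. Brandl and T. Kavitha. Popular matchings with multiple partners. arXiv:1609.07531.
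\bibitem{CKL} L. Chen, R. Kyng, Y.P. Liu, R. Peng, M. Probst Gutenberg, and S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.
\bibitem{CHK} \'A. Cseh, C.-C. Huang, and T. Kavitha. Popular matchings with two-sided preferences and one-sided ties. \emph{SIAM J. Discrete Math.} 31(4), 2017. arXiv:1603.07168.
\bibitem{Gar} P. G\"ardenfors. Match making: assignments based on bilateral preferences. \emph{Behavioral Science} 20:166--173, 1975.
\bibitem{GJ} M.R. Garey and D.S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{KS} R.M. Karp and M. Sipser. Maximum matchings in sparse random graphs. In \emph{FOCS}, 1981.
\bibitem{Kav} T. Kavitha. Popular half-integral matchings. In \emph{ICALP}, 2016.
\bibitem{KKMSS} T. Kavitha, T. Kir\'aly, J. Matuschke, I. Schlotter, and U. Schmidt-Kraepelin. The popular assignment problem: when cardinality is more important than popularity. In \emph{SODA}, 2022. Full version: arXiv:2110.10984.
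\bibitem{KMN} T. Kavitha, J. Mestre, and M. Nasre. Popular mixed matchings. In \emph{ICALP}, pages 574--584, 2009.
\bibitem{Li} J. Li. Balancing weights, directed sparsification, and augmenting paths. arXiv:2604.14633, 2026.
\bibitem{MD} N.S. Mendelsohn and A.L. Dulmage. Some generalizations of the problem of distinct representatives. \emph{Canad. J. Math.} 10:230--241, 1958.
\bibitem{NR} M. Nasre and A. Rawat. Popularity in the generalized hospital residents setting. arXiv:1609.07650.
\bibitem{Sch} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\end{thebibliography}
\end{document}
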